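\documentclass[aps,prl,10pt,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage{times}
\usepackage{hyperref}
\newcommand{\papertitle}{Exact steady-state phase diagram of a spinor Bose-Einstein condensate in a lossy cavity}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}

\begin{document}

\title{\papertitle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the semi-classical stability problem of the open Dicke model with complex light-matter couplings, for any number of spin species and without eliminating the cavity. The number of unstable modes of every steady state follows from the signs of a few explicit quantities. For the two-component model of a spinor condensate this gives the complete steady-state phase diagram at all couplings. We show that the dissipation-induced instability also affects the superradiant states, by an amount that survives the bad-cavity limit, and that the coupling needed for a stable state diverges as $\kappa^{-1/4}$ at small photon loss rate $\kappa$. We prove that almost every trajectory in the unstable region is non-stationary, and we construct stable limit cycles at strong coupling.
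\end{abstract}

\maketitle

\textit{Introduction.---} In a quantum gas coupled to an optical resonator, the same photons carry the interactions and the losses \cite{Review}. The self-organization of a Bose-Einstein condensate (BEC) in this setting realizes the Dicke phase transition \cite{Baumann,Klinder}. In the standard Dicke model, photon loss moves the critical point and changes a critical exponent, but it leaves the normal phase (NP) and the superradiant phase in place \cite{Dimer,Nagy}.

Spinor condensates behave differently, because their components can couple to different quadratures of the field \cite{Landini}. Rodr\'iguez Chiacchio and Nunnenkamp \cite{CN} showed that loss then makes the interaction between two components non-reciprocal and destabilizes the NP, an effect observed by Dogra \textit{et al.} \cite{Dogra}. Their phase diagram was computed with the cavity adiabatically eliminated. Keeping the cavity, they found numerically and in perturbation theory that the NP is unstable for every non-trivial coupling phase (see also Ref.~\cite{Buca}). Later work showed numerically that detuning the species restores a stable NP and that oscillations can coexist with superradiance \cite{CNB}. The model has since been studied with a Redfield equation \cite{JL} and extended to three or more species \cite{Lyu,Ho}. To our knowledge, an exact stability criterion for the full spin-cavity system, and hence its exact phase diagram, has remained unknown.

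In this paper we obtain both. We show that the characteristic function of any steady state is the impedance of a circuit with a single resistor, which lets us count the unstable modes for arbitrary frequencies, couplings and phases. The same circuit gives the photon-number fluctuations in closed form. For two identical components we classify all stable states. They obey a condition that adiabatic elimination misses, and that does not disappear when the cavity becomes fast or the loss becomes weak. Finally, we prove that the motion persists in the unstable region, and we determine in two regimes whether the limit cycles born at its boundary are stable.

\textit{Model.---} We consider $M$ collective spins of lengths $N_j/2$ coupled to one cavity mode ($\hbar=1$),
\begin{equation}
\hat H=-\Delta\hat a^\dagger\hat a+\sum_{j}\Big[\omega_j\hat J_{z,j}+\frac{\lambda_j\hat J_{x,j}}{\sqrt{N_j}}\big(e^{-i\phi_j}\hat a+\mathrm{H.c.}\big)\Big],
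\end{equation}
with $\omega_j,\lambda_j>0$ and pump-cavity detuning $\Delta$. Photon loss is described by the Lindblad operator $\sqrt\kappa\,\hat a$, with $\kappa>0$. For large $N_j$ we write $\alpha=\langle\hat a\rangle$ and $\langle\hat{\bm J}_j\rangle=\frac{N_j}{2}(x_j,y_j,z_j)$, with unit Bloch vectors. The semi-classical equations are
\begin{align}
\dot\alpha&=\Big(i\Delta-\frac\kappa2\Big)\alpha-\frac i2\sum_j\lambda_j\sqrt{N_j}\,e^{i\phi_j}x_j,\nonumber\\
\dot x_j&=-\omega_jy_j,\quad \dot y_j=\omega_jx_j-h_jz_j,\quad \dot z_j=h_jy_j,
\label{eom}
\end{align}
where $h_j=2\lambda_j\RE(\alpha e^{-i\phi_j})/\sqrt{N_j}$. In a steady state each spin lies along its local field,
\begin{equation}
(x_j,y_j,z_j)=\frac{\sigma_j}{\Omega_j}(h_j,0,\omega_j),\quad \Omega_j=\sqrt{\omega_j^2+h_j^2},
\end{equation}
with $\sigma_j=-1$, or $\sigma_j=+1$ for an inverted spin. The NP has $\alpha=0$ and all $\sigma_j=-1$. We call a steady state stable if all eigenvalues of its dynamical matrix have negative real part.

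The two-component model of Ref.~\cite{CN} has species $j=\pm$ with $N_\pm=N$, $\omega_\pm=\omega_0$, $\lambda_\pm=\lambda$ and $\phi_\pm=\pm\phi$.

\textit{Exact stability criterion.---} We perturb a steady state as $e^{st}$ and solve for the spins, with no approximation beyond linearization \cite{SM}. The quadratures $q=(\RE\delta\alpha,\IM\delta\alpha)^T$ then obey $(s+\kappa/2)q=JK(s)q$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
\begin{equation}
K(s)=-\Delta-\sum_j\frac{g_j\,e_je_j^T}{s^2+\Omega_j^2},\quad g_j=-\frac{\sigma_j\lambda_j^2\omega_j^2}{\Omega_j},
\label{K}
\end{equation}
with $e_j=(\cos\phi_j,\sin\phi_j)^T$. As $K$ is symmetric, $JK$ is traceless. The characteristic polynomial is therefore $f(s)\prod_j(s^2+\Omega_j^2)$, with
\begin{align}
f(s)&=\Big(s+\frac\kappa2\Big)^2+\Delta^2+\sum_j\frac{\Delta\,g_j}{s^2+\Omega_j^2}\nonumber\\
&\quad+\sum_{j<l}\frac{g_jg_l\sin^2(\phi_j-\phi_l)}{(s^2+\Omega_j^2)(s^2+\Omega_l^2)}.
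\label{f}
\end{align}
We define $D=f(0)$ and
\begin{equation}
B_j=-\Delta-\sum_{l:\,\Omega_l\neq\Omega_j}\frac{g_l\sin^2(\phi_j-\phi_l)}{\Omega_l^2-\Omega_j^2}.
\label{B}
\end{equation}

Our first result is the following. \emph{If the $\Omega_j$ are distinct, the number of eigenvalues with positive real part is}
\begin{equation}
n_+=\Theta(-D)+2\sum_j\Theta(-g_jB_j),
\label{count}
\end{equation}
\emph{where $\Theta$ is the step function with $\Theta(0)=0$. The state is stable if and only if $D>0$ and $g_jB_j>0$ for all $j$.} A group of species with a common $\Omega_j$ contributes a single term to Eq.~\eqref{count}. This term is $2$ if $d=\sum_{j<l}g_jg_l\sin^2(\phi_j-\phi_l)\ne0$, and $2\Theta(-\sum_jg_jB_j)$ if $d=0$, with both sums running over the group.

To prove this, note that $\kappa s$ is the only odd term in $f$. Hence $f(s)/s=\kappa+X(s)$, with $X$ an odd real rational function. For distinct frequencies,
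\begin{equation}
X(s)=s+\frac Ds+\sum_j\frac{A_js}{s^2+\Omega_j^2},\quad A_j=\frac{g_jB_j}{\Omega_j^2}.
\label{foster}
\end{equation}
This is Foster's form for the impedance of a lossless circuit \cite{Foster}, in which the signs of the elements are now unrestricted. We keep $X$ fixed and follow the zeros of $R+X(s)$ as $R$ grows from $\kappa$ to infinity, as in the classical Hermite-Biehler argument \cite{Gantmacher}. Their number is constant. None can cross the imaginary axis, since $X$ is imaginary or infinite there. At large $R$ one zero is near $-R$, and the others approach the poles of $X$:
\begin{equation}
s\simeq-\frac DR,\qquad s\simeq\pm i\Omega_j-\frac{A_j}{2R}.
\end{equation}
This proves Eq.~\eqref{count}. If $D$ and all $A_j$ are non-zero, these zeros make up the whole spectrum. Otherwise $0$ or $\pm i\Omega_j$ is an eigenvalue and the state is not stable. A degenerate group with $d=0$ has at most a simple pole, with the summed residue. If $d\neq0$ the pole is double, and the two nearby zeros satisfy $(s-i\Omega_j)^2\simeq-id/(4R\Omega_j^3)$. Exactly one of them has $\RE s>0$, and it comes with its complex conjugate. This completes the proof.

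In the NP, $g_j=\lambda_j^2\omega_j>0$. Two species with equal frequencies and $\sin(\phi_j-\phi_l)\neq0$ thus make the NP unstable at every coupling, whatever other species are present. For $M=2$ this proves the finding of Ref.~\cite{CN}. For two species with $\omega_1>\omega_2$, equal couplings, phases $\pm\phi$ and $\Delta<0$, the NP is stable if and only if $D>0$ and
\begin{equation}
\lambda^2<\lambda_{\rm NP}^2=\frac{|\Delta|(\omega_1^2-\omega_2^2)}{\omega_1\sin^22\phi}.
\label{lNP}
\end{equation}
The instability is caused by the loss, yet this threshold does not depend on $\kappa$.

The circuit also gives the quantum fluctuations around a stable state with distinct $\Omega_j$. To leading order in $1/N_j$, the incoherent photon number is \cite{SM}
\begin{equation}
\langle\delta\hat a^\dagger\delta\hat a\rangle=\frac{\big|\sum_j\chi_je^{2i\phi_j}\big|^2}{8D}+\sum_j\frac{\chi_j}{8B_j},\quad\chi_j=\frac{g_j}{\Omega_j^2}.
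\label{nph}
\end{equation}
The first term generalizes the critical divergence of the standard model \cite{Nagy}, and the second diverges at the oscillatory thresholds. Since Eq.~\eqref{nph} is finite in every stable state, we do not find the instability of two-point functions reported for superradiant states in Ref.~\cite{Buca}.

\textit{Steady-state phase diagram.---} We now solve the two-component model for $\Delta<0$ and $0<\phi\le\pi/4$. All other cases with $\Delta\sin2\phi\neq0$ follow by symmetry \cite{SM}. We introduce
\begin{align}
&\rho=\sqrt{\Delta^2+\kappa^2/4},\quad\tan\theta=\frac{\kappa}{2|\Delta|},\quad\Lambda=\frac{\lambda^2}{\rho\,\omega_0},\nonumber\\
&c=\cos\theta,\quad b_\pm=\cos(\theta\mp2\phi),\quad S=\sin^22\phi.
\end{align}
Here $b_\pm$ are proportional to the two non-reciprocal couplings of Ref.~\cite{CN}. We label the spins so that $\Omega_1>\Omega_2$ and use $r=|x_2/x_1|$ as a parameter. With $p_1=c+br$ and $p_2=c+b'/r$, two families of superradiant states are given by
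\begin{equation}
\Lambda^2=\frac{p_2^{-2}-r^2p_1^{-2}}{1-r^2},\quad\Omega_j=\omega_0\Lambda p_j,\quad\sigma_j=-1,
\label{curve}
\end{equation}
for those $0<r<1$ with $p_1>p_2>0$. In the nomenclature of Ref.~\cite{CN} they are the spin-density waves SDW I, with $(b,b')=(b_+,b_-)$ and $x_1x_2>0$, and SDW II, with $(b,b')=(-b_-,-b_+)$ and $x_1x_2<0$. Each $r$ describes a pair of states related by parity.

Our second result is the phase diagram \cite{SM}. \emph{The stable steady states are exactly the states on these two curves for which}
\begin{equation}
\frac{d\Lambda}{dr}>0\quad\textit{and}\quad\mathcal H\equiv c\Lambda^2p_1(p_1^2-p_2^2)>S.
\label{stable}
\end{equation}
The first inequality is $D>0$, which adiabatic elimination reproduces. The second is $B_2>0$, which it misses. Elimination replaces $(s+\kappa/2)^2$ by $\kappa^2/4$ in Eq.~\eqref{f}. This makes $f$ even, so that the states it accepts are only marginal, and their fate is decided by the discarded terms. Equations \eqref{curve} and \eqref{stable} involve only $\Lambda$, $\theta$ and $\phi$. The correction to the phase diagram is therefore the same for all $\omega_0/|\Delta|$, including the bad-cavity limit. We find three consequences.

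(i) At a given coupling, each curve carries at most one stable pair. SDW I is stable at large $\lambda$ if and only if $\kappa<2|\Delta|\cot\phi$, and SDW II if and only if $\kappa<2|\Delta|\tan\phi$. For $\kappa\ge2|\Delta|\cot\phi$, no steady state is stable at any coupling.

(ii) For $\kappa\le2|\Delta|\cot2\phi$, SDW I grows continuously out of the NP at the coupling $\lambda_{\rm cr}$ of Ref.~\cite{CN}, given by $\Lambda^{-1}=c+\sqrt{b_+b_-}$. It is, however, always born unstable. It is stable exactly for $\lambda>\lambda_H$, where $\lambda_H>\lambda_{\rm cr}$ is the unique solution of $\mathcal H=S$. Just above $\lambda_{\rm cr}$ no steady state is stable. For the values $\kappa/|\Delta|=0.625$ and $\phi=0.4$ used in Ref.~\cite{CN}, $\mathcal H=S$ gives $r\approx0.817$ and $\lambda_H\approx1.11\lambda_{\rm cr}$.

(iii) For $\kappa/|\Delta|\to0$ at fixed $0<\phi<\pi/4$, a stable state exists if and only if $\lambda>\lambda_H$, and
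\begin{equation}
\lambda_H^4\simeq\frac{\omega_0^2|\Delta|^3}{4\kappa}\,\frac{\sin\phi}{\cos^3\phi}.
\label{weak}
\end{equation}
At fixed $\lambda$, sufficiently weak loss thus leaves no stable steady state, not even the one that continues the ground state of the closed system. This is an instance of Ziegler's paradox \cite{Ziegler,Kirillov}, in which a stability boundary is discontinuous at zero damping.

\textit{Limit cycles.---} Suppose that no state on the two curves at the given $\Lambda$ has both $d\Lambda/dr\ge0$ and $\mathcal H\ge S$. This is the unstable region without its marginal points. There, \emph{for almost every initial condition the field $\alpha(t)$ is bounded and has no limit as $t\to\infty$} \cite{SM}.

At the thresholds $\lambda_H$ and $\lambda_{\rm NP}$, limit cycles are born in a Hopf bifurcation. To first order, the slower spin precesses freely at $\Omega_2$, while the light oscillates only in the quadrature to which that spin does not couple. This structure lets us carry out the nonlinear analysis \cite{SM}. For detuned species with $D>0$ at $\lambda_{\rm NP}$, the bifurcation is always supercritical, as found within Redfield theory in Ref.~\cite{JL}. To leading order in $\lambda-\lambda_{\rm NP}$, the stable cycle has frequency $\omega_2$, and $x_1$ oscillates with amplitude $X_1$ given by
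\begin{equation}
X_1^2=\frac{8\omega_1^2}{3\omega_1^2+\omega_2^2}\Big(1-\frac{\lambda_{\rm NP}^2}{\lambda^2}\Big).
\label{amp}
\end{equation}

For identical species, fix $0<\phi<\pi/4$ and the ratio $\xi=\Omega_2/|\Delta|\neq\frac12,1$ at threshold. \emph{For sufficiently small $\kappa/|\Delta|$, the bifurcation at $\lambda_H$ is supercritical if $\xi>1$ and subcritical if $\xi<1$.} For $\xi>1$ the model of Ref.~\cite{CN} therefore has stable limit cycles around a non-zero mean field, just below $\lambda_H$ and far above $\lambda_{\rm cr}$. Oscillating superradiant states were seen numerically in Ref.~\cite{CNB} in the presence of spin decay, which is not needed here.

\textit{Outlook.---} The proof of Eq.~\eqref{count} uses only the form of Eq.~\eqref{K}, so it also applies to undamped mechanical modes such as those of Ref.~\cite{Ho}. The rates associated with the condition $\mathcal H>S$ can be small in a bad cavity, where atomic damping may mask them. Resonators with a linewidth near the recoil frequency \cite{Klinder} are thus the natural place to look for the shifted boundary and for the divergence of Eq.~\eqref{nph}. Three problems remain open: an exact criterion with spin decay, the quantum steady state at finite $N$, and the nature of the attractor deep in the unstable region, where we have shown that the motion persists but not that it is periodic.

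\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
\textbf{\large Supplemental Material for ``\papertitle''}
\end{center}

\section{Equations of motion in the local frame}

We drop the species index and write the field as $h+\delta h(t)$, with $h$ constant. Let $\sin\beta=h/\Omega$ and $\cos\beta=\omega/\Omega$. We denote by $(u,y,w)$ the components of the Bloch vector along $(\cos\beta,0,-\sin\beta)$, $(0,1,0)$ and $(\sin\beta,0,\cos\beta)$. For $\zeta=u+iy$, Eq.~\eqref{eom} becomes
\begin{equation}
\dot\zeta=i(\Omega+\delta h\sin\beta)\zeta-i\,\delta h\,w\cos\beta,\qquad x=u\cos\beta+w\sin\beta,\qquad w=\sigma\sqrt{1-|\zeta|^2}.
\label{local}
\end{equation}
To linear order, $\ddot u+\Omega^2u=\sigma\omega\,\delta h$, so that $\lambda^2\delta x=-g\,\delta h/(s^2+\Omega^2)$. Inserting this in the cavity equation, where multiplication by $-i$ acts on $q$ as $J$, gives Eq.~\eqref{K}. Equation \eqref{f} follows from $\det(s+\kappa/2-JK)=(s+\kappa/2)^2+\det K$ and $\det(e_j,e_l)^2=\sin^2(\phi_j-\phi_l)$.

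\section{Photon-number fluctuations}

In the linearized quantum theory, symmetrized moments follow from the classical linear equations with independent white noises of intensity $\kappa/4$ added to the two components of $q$. This gives the vacuum variance $1/4$ at zero coupling. The response of $q$ to the noise is $G=(s+\kappa/2+JK)/f$. At $s=i\omega$ the matrix $K$ is real and symmetric, and $\RE f=\kappa^2/4-\omega^2+\det K$. Therefore
\begin{equation}
\mathrm{tr}\,GG^\dagger=\frac{\kappa^2/2+2\omega^2+\mathrm{tr}K^2}{|f|^2}=\frac{\kappa^2+(\mathrm{tr}K)^2}{|f|^2}-2\RE\frac1f .
\end{equation}
The last term integrates to zero, because $1/f$ is analytic in $\RE s\ge0$ and decays as $s^{-2}$. Hence
\begin{equation}
\langle\delta\hat a^\dagger\delta\hat a\rangle+\frac12=\frac\kappa4\int\frac{d\omega}{2\pi}\frac{\kappa^2+(\mathrm{tr}K)^2}{|f|^2}.
\label{int}
\end{equation}
We evaluate this integral by equipartition \cite{Nyquist} in the circuit of Eq.~\eqref{foster}, driven by a unit white noise $V$:
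\begin{equation}
\dot I=-\kappa I-DQ_0-\sum_jA_jQ_j+V,\qquad\dot Q_0=I,\qquad\dot Q_j=I-\Omega_jP_j,\qquad\dot P_j=\Omega_jQ_j.
\end{equation}
Without $\kappa$ and $V$, this flow preserves volume and the energy $\mathcal E=\frac12[I^2+DQ_0^2+\sum_jA_j(Q_j^2+P_j^2)]$, which is positive definite in a stable state. The stationary density is therefore proportional to $e^{-2\kappa\mathcal E}$. The charges are uncorrelated, with $\langle Q_0^2\rangle=1/(2\kappa D)$ and $\langle Q_j^2\rangle=1/(2\kappa A_j)$.

In Fourier space, $Q_0=V/f$ and $Q_j=s^2Q_0/(s^2+\Omega_j^2)$. With $K_0=K(0)$ this gives $(\mathrm{tr}K)V/f=(\mathrm{tr}K_0)Q_0+\sum_j\chi_jQ_j$. Equation \eqref{int} thus equals
\begin{equation}
\frac18\Big[\frac{\kappa^2+(\mathrm{tr}K_0)^2}{D}+\sum_j\frac{\chi_j^2}{A_j}\Big].
\end{equation}
Using $A_j=\chi_jB_j$, $D=\kappa^2/4+\det K_0$ and $(\mathrm{tr}K_0)^2-4\det K_0=|\sum_j\chi_je^{2i\phi_j}|^2$, we obtain Eq.~\eqref{nph}.

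\section{Steady states of the two-component model}

The map $(\alpha,z_j,\Delta,\phi_j)\to(-\alpha^*,-z_j,-\Delta,-\phi_j)$ leaves Eq.~\eqref{eom} invariant. The change $\phi\to-\phi$ exchanges the species, and $\phi\to\pi/2-\phi$ is undone by an exchange, a rotation of $\alpha$ by $\pi/2$ and a rotation of one spin by $\pi$ about $z$. We may therefore take $\Delta<0$ and $0<\phi\le\pi/4$. Then $b_+\ge|b_-|$, $b_+-b_-=2\sin\theta\sin2\phi>0$ and $c^2-b_+b_-=S$. With $W_\pm=\Omega_\pm/\omega_0=(1-x_\pm^2)^{-1/2}$, the steady-state equations are
\begin{equation}
h_\pm=-\Lambda\omega_0(cx_\pm+b_\pm x_\mp),\qquad-\sigma_\pm W_\pm x_\pm=\Lambda(cx_\pm+b_\pm x_\mp).
\label{ss}
\end{equation}

\textit{States that are always unstable.---} If $\Omega_+=\Omega_-$, then $d=g_+g_-S\neq0$ and $n_+\ge2$. Otherwise we label the spins so that $\Omega_1>\Omega_2$. Then $|g_1|<|g_2|$ and
\begin{equation}
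B_1=|\Delta|+\frac{Sg_2}{\Omega_1^2-\Omega_2^2},\qquad B_2=|\Delta|-\frac{Sg_1}{\Omega_1^2-\Omega_2^2}.
\label{B12}
\end{equation}
If $g_1<0$ and $g_2>0$, then $g_1B_1<0$. If both are negative, then $g_2B_2<0$. If $g_1>0$ and $g_2<0$, then $n_+=0$ would require $S|g_2|\le|\Delta|(\Omega_1^2-\Omega_2^2)\le Sg_1$, which is impossible. Every state with an inverted spin therefore has $n_+\geq2$.

From now on $\sigma_1=\sigma_2=-1$, so $B_1>0$, and
\begin{equation}
D/\rho^2=1-c\Lambda(W_1^{-3}+W_2^{-3})+S\Lambda^2W_1^{-3}W_2^{-3}.
\label{D}
\end{equation}
A state with $x_2=0\ne x_1$ requires $b_-=0$. It has $S=c^2$, $W_1=c\Lambda>1$ and $W_2=1$, so $D/\rho^2=(1-W_1^{-2})(1-W_1)<0$.

\textit{Parametrization.---} In the remaining states $0<r<1$, and Eq.~\eqref{ss} reads $W_j=\Lambda p_j$ with $p_1>p_2>0$. Depending on which species is faster and on the sign of $x_1x_2$, the pair $(b,b')$ is $\pm(b_+,b_-)$ or $\pm(b_-,b_+)$. The relation $r^2=(1-W_2^{-2})/(1-W_1^{-2})$ gives Eq.~\eqref{curve}. With $\tau=p_2/p_1$ and $T_j=W_j^2-1$, that equation implies
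\begin{equation}
T_1=\frac{1-\tau^2}{\tau^2(1-r^2)},\qquad T_2=r^2\tau^2T_1.
\label{T}
\end{equation}
Both are positive, so conversely every admissible $r$ gives a steady state.

Equation \eqref{B12} yields $B_2=|\Delta|(1-S/\mathcal H)$. Inserting $S=c^2-(p_1-c)(p_2-c)$ in Eq.~\eqref{D}, and differentiating Eq.~\eqref{curve} with $r\,dp_1/dr=p_1-c$ and $r\,dp_2/dr=c-p_2$, we find
\begin{equation}
\frac{D}{\rho^2}=\frac{T_1T_2}{W_1^2W_2^2}E,\qquad\frac{r(1-r^2)}{2}\frac{d\Lambda^2}{dr}=\frac{T_2}{p_2^2}E,\qquad E=1+\frac{p_1-c}{p_1T_1}+\frac{p_2-c}{p_2T_2}.
\label{E}
\end{equation}
So $D$ has the sign of $d\Lambda/dr$, and stability is equivalent to Eq.~\eqref{stable}.

It remains to exclude two of the four choices of $(b,b')$. The condition $p_1>p_2$ is $br^2>b'$. It fails for $(b_-,b_+)$, and for $(-b_+,-b_-)$ when $b_-\le0$. The last case has $b\le b'<0$. Then $r(p_1-p_2)\le|b'|(1-r^2)\le|b|(1-r^2)$, and Eq.~\eqref{T} gives
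\begin{equation}
1-E=\frac{1-r^2}{(1+\tau)(p_1-p_2)}\Big(\frac{|b'|}{r^3\tau}+|b|r\tau^2\Big)\ge\frac{1}{1+\tau}\Big(\frac1{r^2\tau}+r^2\tau^2\Big)\ge\frac{1+\tau^3}{\tau(1+\tau)}>1.
\label{saddle}
\end{equation}
These states have $D<0$, which leaves only SDW I and SDW II.

\textit{Shape of the two curves.---} For SDW I with $b_-\ge0$, that is $\kappa\le2|\Delta|\cot2\phi$, the range is $\sqrt{b_-/b_+}<r<1$. Here $p_1>c$ and $p_2\ge c$, so $E>0$, and $\Lambda$ increases from $(c+\sqrt{b_+b_-})^{-1}$ to infinity. Since $p_1$ increases and $p_2$ does not, $\mathcal H$ increases from $0$ to infinity with positive derivative. SDW II needs $\Lambda^{-1}<p_2<c-b_+$, so it is absent near $\lambda_{\rm cr}$. This proves statement (ii).

In all other cases $b'<0$ and $b\ge-|b'|$, and the range is $|b'|/c<r<1$. Because $c+b_-=2\cos(\theta+\phi)\cos\phi$ and $c-b_+=2\sin(\phi-\theta)\sin\phi$, the range is non-empty for SDW I if and only if $\theta+\phi<\pi/2$, and for SDW II if and only if $\theta<\phi$. At both ends $\Lambda$ diverges, and $\mathcal H\to\infty$ as $r\to1$. Let $v=r^2$ and $F(v)=(1-v)\Lambda^2$. Since $rp_2<p_1$,
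\begin{equation}
F''(v)=\frac{3c}{2r}\Big[\frac{|b'|}{(rp_2)^4}+\frac{b}{p_1^4}\Big]>0.
\end{equation}
The sign of $d\Lambda/dr$ is that of $(1-v)F'+F$, whose derivative $(1-v)F''$ is positive. Hence $\Lambda$ has a single minimum at some $r_f$, and $d\Lambda/dr>0$ exactly for $r>r_f$. This proves statement (i).

\textit{Weak loss.---} Let $\theta\to0$ at fixed $0<\phi<\pi/4$, so that $b_\pm\to\cos2\phi$. On SDW I, $r>\sqrt{b_-/b_+}\to1$. On SDW II, at any fixed $r\in(\cos2\phi,1)$, the quantity $E$ tends to its value for $b=b'=-\cos2\phi$. This is negative by Eq.~\eqref{saddle}, so $r_f\to1$. On the parts of both curves with $E\ge0$ we thus have, uniformly, $r\to1$, $p_j\to p=1\pm\cos2\phi$ and
\begin{equation}
p_1-p_2=b_+-b_-+O(1-r)\to0 .
\end{equation}
The condition $\mathcal H\ge S$ then requires $\Lambda\to\infty$. In that regime Eq.~\eqref{T} gives $r^{-2}-1=(p_1^2-p_2^2)/(p_1^2T_2)=o(p_1-p_2)$. Hence $p_1-p_2\simeq2\theta\sin2\phi$ and $\mathcal H\simeq4\Lambda^2p^2\theta\sin2\phi$. The threshold $\Lambda^2\simeq\sin2\phi/(4\theta p^2)$ is lower for SDW I, where $p=2\cos^2\phi$. This proves statement (iii).

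\section{Persistence of the motion}

Trajectories are bounded, since $d|\alpha|/dt\le-\kappa|\alpha|/2+\lambda\sqrt N$. The number of steady states is finite. This is immediate from Eq.~\eqref{ss} for $x_+x_-=0$. Otherwise, the signed ratio $r=x_-/x_+$ fixes the state up to parity and solves
\begin{equation}
\Lambda^2(1-r^2)(c+b_+r)^2(cr+b_-)^2=r^2\big[(c+b_+r)^2-(cr+b_-)^2\big].
\end{equation}
This is not an identity, because its validity at both $r=\pm1$ would force $b_+=b_-$.

Suppose $\alpha(t)$ converges. On the $\omega$-limit set $\alpha$ is constant, so the cavity equation fixes both $x_\pm$, as $\sin2\phi\ne0$. Then $y_\pm=0$, and the set consists of steady states. Being connected and finite, it is a single steady state.

In the region specified in the main text, the previous section shows that every steady state has $n_+\ge1$. By the center-stable manifold theorem \cite{Shub}, applied to the time-one map, all points whose forward orbits remain close to such a state lie on a $C^1$ disc of positive codimension. The initial conditions that converge to the state lie in countably many preimages of this disc under diffeomorphisms. They therefore have zero Lebesgue measure.

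\section{Limit cycles at threshold}

At $\lambda_H$, and at $\lambda_{\rm NP}$ when $D>0$, we have $B_2=0$, $B_1>0$ and $D>0$. Then $f$ is regular at $i\Omega_2$, with $\IM f=\kappa\Omega_2\neq0$. So $\pm i\Omega_2$ are simple eigenvalues, and the proof of Eq.~\eqref{count} places all others in $\RE s<0$. Close to threshold the critical pair has
\begin{equation}
\RE s=-\frac{\kappa g_2B_2}{2|f(i\Omega_2)|^2}+O(B_2^2),
\end{equation}
with $f$ evaluated at threshold, and $dB_2/d\lambda\ne0$ in both cases. Hopf's theorem \cite{Hopf} now provides a unique analytic family of periodic orbits of amplitude $\epsilon$ and frequency $\nu=\Omega_2+O(\epsilon^2)$, along which $\lambda$ changes by $\lambda^{(2)}\epsilon^2+O(\epsilon^4)$. If $\lambda^{(2)}\ne0$, these orbits are asymptotically stable when they lie on the side where the steady state is unstable, and they are unstable otherwise.

We denote the coefficient of $e^{in\nu t}$ by a superscript $[n]$. In Eq.~\eqref{local} we take $h_j$ to be the time-averaged field on the orbit, and we compute $\Omega_j$, $\beta_j$ and $g_j$ from it. Then $\delta h_j^{[0]}=0$ and
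\begin{equation}
(n\nu-\Omega)\zeta^{[n]}=\big(\delta h\,\zeta\sin\beta-\delta h\,w\cos\beta\big)^{[n]}.
\label{harm}
\end{equation}
For $\phi_1=-\phi_2=\phi$ and equal atom numbers, the cavity equation is equivalent to
\begin{equation}
S\lambda^2x_1^{[1]}+|\Delta|\delta h_1^{[1]}=m_+\delta h_2^{[1]},\quad S\lambda^2x_2^{[1]}+|\Delta|\delta h_2^{[1]}=m_-\delta h_1^{[1]},\quad m_\pm=|\Delta|\cos2\phi\pm\Big(\frac\kappa2+i\nu\Big)\sin2\phi
\label{cav}
\end{equation}
at the fundamental frequency.

Spin 2 is resonant, so $\delta h_2$ vanishes at first order. Consequently $\delta h_2^{[1]}$ and $\zeta_2^{[-1]}$ are $O(\epsilon^3)$, and Eq.~\eqref{harm} gives $(\nu-\Omega_2)\zeta_2^{[1]}=\delta h_2^{[1]}\cos\beta_2+O(\epsilon^5)$. Also $x_2^{[1]}=\frac12\zeta_2^{[1]}\cos\beta_2+O(\epsilon^3)$.

For spin 1 we choose the origin of time so that $H=\delta h_1^{[1]}$ is real. To first order, $\zeta_1^{[\pm1]}=-H\cos\beta_1/(\Omega_1\mp\nu)$, and we set $\epsilon=|\zeta_1^{[1]}|$. We define the cubic coefficient $C$ by $\lambda^2x_1^{[1]}/H=-g_1(1-C\epsilon^2)/(\Omega_1^2-\nu^2)+O(\epsilon^4)$. Multiplying the two equations in \eqref{cav} gives
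\begin{equation}
|\Delta|-\frac{Sg_1(1-C\epsilon^2)}{\Omega_1^2-\nu^2}=\frac{2m_+m_-(\nu-\Omega_2)}{S\lambda^2\cos^2\beta_2}+O(\epsilon^4),\qquad\IM(m_+m_-)=-S\kappa\nu.
\label{balance}
\end{equation}

\textit{Detuned normal phase.---} By parity and uniqueness the mean fields vanish, so $\beta_j=0$. Inserting $w=-1+|\zeta|^2/2$ in Eq.~\eqref{harm} gives
\begin{equation}
C\epsilon^2=\tfrac12\big[(\zeta_1^{[1]})^2+\zeta_1^{[1]}\zeta_1^{[-1]}+(\zeta_1^{[-1]})^2\big]=\frac{X_1^2}{8}\Big(3+\frac{\nu^2}{\omega_1^2}\Big),
\end{equation}
where $X_1=|\zeta_1^{[1]}+\zeta_1^{[-1]}|$. This is real and positive. The imaginary part of Eq.~\eqref{balance} gives $\nu=\omega_2+O(\epsilon^4)$, and its real part gives Eq.~\eqref{amp}. The orbits lie at $\lambda>\lambda_{\rm NP}$, so they are stable.

\textit{Superradiant phase at weak loss.---} We use units $|\Delta|=1$ and write $\eta=\omega_0$. At threshold $\Omega_2=\xi$ is fixed and $\Lambda\asymp\theta^{-1/2}$, where $\asymp$ denotes equality of orders as $\theta\to0$. It follows that
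\begin{equation}
\lambda\asymp1,\qquad\cos\beta_j\asymp\eta,\qquad\kappa\asymp\Omega_1-\Omega_2\asymp\eta^2,\qquad H\asymp\eta\epsilon,\qquad\zeta_1^{[-1]}=O(\eta^2\epsilon).
\end{equation}
The estimates below refer to the coefficient of the leading power of $\epsilon$.

At second order, Eq.~\eqref{harm} shows that $\zeta_1^{[0]}$ and $\zeta_1^{[\pm2]}$ are $O(\eta\epsilon^2)$, and $w_1^{[2]}=O(\eta^2\epsilon^2)$. The nonlinear source in $x_1^{[2]}$ is thus $O(\eta^2\epsilon^2)$, and spin 2 provides none. Since $f(2i\nu)\to1-4\xi^2\ne0$, the resulting second harmonic of the field is $\delta h_j^{[2]}=O(\eta^2\epsilon^2)$.

At third order, the nonlinear terms in Eq.~\eqref{harm} for $n=\pm1$ are $O(\eta^2\epsilon^3)$, to be compared with $H\cos\beta_1\asymp\eta^2\epsilon$. Also $w_1^{[1]}=O(\eta\epsilon^3)$, to be compared with $x_1^{[1]}\asymp\eta\epsilon$. Hence $C=O(1)$. The only non-real contributions to $C$ contain $\delta h_1^{[2]}$. They are $O(\eta^4\epsilon^3)$ in the equation for $n=1$, $O(\eta^2\epsilon^3)$ in the non-resonant equation for $n=-1$, and $O(\eta^3\epsilon^3)$ in $w_1^{[1]}$. Hence $\IM C=O(\eta^2)$.

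The imaginary part of Eq.~\eqref{balance} now gives $\nu-\Omega_2=O(\eta^2\epsilon^2)$. Its real part then shows that $B_2$, evaluated with the time-averaged fields, is $O(\epsilon^2)$.

The time-averaged fields differ from those of the steady state at the same $\lambda$, because precession lowers $|x_j^{[0]}|$ by $\frac12|\zeta_j^{[1]}|^2+O(\eta^2\epsilon^2)$. The first of Eqs.~\eqref{ss} holds for time averages, so $\Omega_1-\Omega_2$ is shifted by
\begin{equation}
\delta\Omega=\lambda^2\sin^2\phi\,\big(|\zeta_2^{[1]}|^2-|\zeta_1^{[1]}|^2\big)+O(\eta^2\epsilon^2)=\lambda^2S\sin^2\phi\,(\xi^2-1)\epsilon^2+O(\eta^2\epsilon^2).
\end{equation}
In the last step we used Eq.~\eqref{cav}, which gives $|\zeta_2^{[1]}/\zeta_1^{[1]}|^2=|m_-|^2+O(\eta^2)=1+S(\xi^2-1)+O(\eta^2)$. By Eq.~\eqref{B12}, the steady state at the coupling of the periodic orbit therefore has
\begin{equation}
B_2=-\frac{\delta\Omega}{\Omega_1-\Omega_2}+O(\epsilon^2).
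\end{equation}
The first term is of order $\epsilon^2/\eta^2$ and dominates for small $\theta$. For $\xi>1$ the orbits lie on the side $B_2<0$ and are stable. For $\xi<1$ they lie on the side $B_2>0$ and are unstable.

\end{document}
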